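\documentclass{amsart}
\usepackage{amsmath,amssymb,amsbsy,amsthm}

\def\vec#1{\boldsymbol{#1}}
\def\tens#1{\pmb{\mathsf{#1}}}
\def\diver{\mathop{\mathrm{div}}\nolimits}
\def\curl{\mathop{\mathrm{curl}}\nolimits}
\def\bv{\vec{v}}\def\bu{\vec{u}}\def\bw{\vec{w}}\def\bn{\vec{n}}
\def\bs{\vec{s}}\def\bg{\vec{g}}\def\be{\vec{e}}\def\bef{\vec{f}}
\def\br{\vec{r}}\def\ba{\vec{a}}\def\bc{\vec{c}}\def\bnu{\vec{\nu}}
\def\bD{\tens{D}}\def\bF{\tens{F}}\def\bB{\tens{B}}\def\bI{\tens{I}}
\def\eps{\varepsilon}
\def\W{\mathcal{W}}\def\A{\mathcal{A}}\def\Z{\mathcal{Z}}
\def\Ld{L^2_{\bn,\diver}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Kolmogorov's model without defect measure]{Large data solutions of Kolmogorov's two-equation model of turbulence without defect measure}
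\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{two-equation model of turbulence, weak solution, defect measure, energy equality, no-slip, stick-slip, unbounded viscosity}
\subjclass[2020]{35Q35, 35D30, 76F60}

\begin{abstract}
In Kolmogorov's two-equation model, the energy dissipated by the mean flow is the source of the turbulent energy $b$. This source is only integrable. For this reason the large data solutions known so far, due to Bul\'{\i}\v{c}ek and M\'alek and to Mielke and Naumann, satisfy the equation for $b$ only up to a nonnegative defect measure.

We remove this measure. In a bounded three-dimensional $\mathcal C^{1,1}$ domain we construct long-time weak solutions of the original system for data of arbitrary size, provided that some negative power of the initial turbulent energy is integrable. The velocity belongs to $L^4(0,T;W^{\alpha,4})$ for every $\alpha<\frac12$ and obeys the energy equality. Besides stick-slip conditions, the result covers the no-slip condition, which was outside the earlier theory.
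\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that the system proposed by Kolmogorov \cite{Ko} for three-dimensional turbulent flows has long-time and large data weak solutions for which the balance of the turbulent energy holds as an equation. This strengthens the existence theorem of Bul\'{\i}\v{c}ek and M\'alek \cite[Theorem~1.1]{BM}, where this balance is an inequality, and extends it to fluids that adhere to the wall.

In the rest of this section we formulate the problem, explain the difficulties, list the assumptions, state the theorem and compare it with earlier work. Section~\ref{scheme} reduces the theorem to a chain of lemmas. They are proved in Section~\ref{aux}, and the proof of the theorem is completed in Section~\ref{main}.

\subsection{Formulation of the problem}
Let $\Omega\subset\mathbb R^3$ be a bounded $\mathcal C^{1,1}$ domain with outer normal $\bn$. For $T>0$ put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\partial\Omega$. The mean velocity $\bv$, the pressure $p$, the frequency $\omega>0$ and the turbulent energy $b>0$ are to satisfy
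\begin{align}
\diver\bv&=0,\label{div}\\
\partial_t\bv+\diver(\bv\otimes\bv)-\diver(\mu\bD\bv)&=-\nabla p,\label{mom}\\
\partial_t\omega+\diver(\omega\bv)-\diver(\mu\nabla\omega)&=-\omega^2,\label{om}\\
\partial_tb+\diver(b\bv)-\diver(\mu\nabla b)&=-b\omega+\mu|\bD\bv|^2\label{tke}
\end{align}
in $Q$, where $\mu:=b/\omega$ and $\bD\bv$ is the symmetric gradient. As in \cite{BM}, the material constants are set equal to one; their values play no role below. The initial values are $\bv_0$, $\omega_0$ and $b_0$.

The boundary is divided into two smooth, relatively open, disjoint parts with $\overline{\Gamma\cup\Gamma^c}=\partial\Omega$. We require
\begin{equation}
b=b_\Gamma,\quad \omega=\omega_\Gamma\quad\text{on }\Gamma,\qquad
\mu\nabla b\cdot\bn=\mu\nabla\omega\cdot\bn=0\quad\text{on }\Gamma^c .
\end{equation}
For the velocity we consider two alternatives. In the \emph{no-slip case}, $\bv=\vec0$ on $\Sigma$. In the \emph{slip case}, which is the setting of \cite{BM}, $\bv\cdot\bn=0$ on $\Sigma$ and the tangential part $\bs$ of $-\mu(\bD\bv)\bn$ obeys
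\begin{equation}\label{wall}
\begin{aligned}
|\bs|\le\sigma(t,x,b,b\omega)&\implies\bv=\vec0,\\
|\bs|>\sigma(t,x,b,b\omega)&\implies\bs=\bg(t,x,b,b\omega,\bv).
\end{aligned}
\end{equation}

\subsection{Difficulties and the logarithmic form of \eqref{tke}}
Along a sequence of approximate solutions, the last term of \eqref{tke} is bounded only in $L^1(Q)$, and its limit may exceed $\mu|\bD\bv|^2$ by a measure. To exclude this, one has to prove the energy equality for the limit velocity.

There are two separate obstacles. The first is the convective term: the energy bounds give $\bv\in L^{10/3}(Q)$, whereas the classical criterion of Lions \cite{Li} asks for $L^4(Q)$. The second is the viscous term. The viscosity is unbounded, $\mu\bD\bv$ is not known to be square integrable, and mollifiers need not be uniformly bounded in $L^2$ with the weight $\mu$.

We overcome both by means of the inequality
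\begin{equation}\label{log}
\partial_t\ln b+\diver(\bv\ln b)-\diver\frac{\nabla b}{\omega}\ \ge\ \frac{|\bD\bv|^2}{\omega}-\omega ,
\end{equation}
which results formally from dividing \eqref{tke} by $b$. Since the viscosity is linear in $b$, the coefficient of $|\bD\bv|^2$ in \eqref{log} is bounded from below. This was used in \cite{BM} to show that $\bD\bv\in L^2(Q)$. We test \eqref{log} by $|\bw|^2$, where $\bw$ measures the oscillation of $\bv$ at the length scale $\eps$. As $|\bw|$ is bounded by $\eps$ times a local mean of $|\bD\bv|$, the right-hand side controls $\eps^{-2}\int_Q|\bw|^4$. The left-hand side turns out to cost only a power of $|\ln\eps|$. This settles the convective term, and the power of the logarithm is small enough to settle the viscous term as well.

\subsection{Notation}
We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$, $\|\cdot\|_{q;E}$ for the norm of $L^q(E)$, and $(\cdot,\cdot)$, $(\cdot,\cdot)_{\partial\Omega}$ for integrals of products over $\Omega$ and $\partial\Omega$. The space $W^{1,q}_{\bn}$ consists of the fields in $W^{1,q}(\Omega)^3$ with zero normal trace, and $W^{1,q}_\Gamma$ of the functions in $W^{1,q}(\Omega)$ vanishing on $\Gamma$. We set
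$$
\W^q:=W^{1,q}_{\bn}\ \text{ in the slip case},\qquad \W^q:=W^{1,q}_0(\Omega)^3\ \text{ in the no-slip case}.
$$
The subscript $\diver$ indicates solenoidal subspaces, and $\Ld$ is the $L^2$-closure of the solenoidal fields in $\mathcal D(\Omega)^3$. By $\Z$ we denote the Lipschitz functions on $\overline Q$ that vanish on $(0,T)\times\Gamma$ and at $t=T$. Finally, $b\in\mathcal E$ means that $b>0$ a.e.\ and
\begin{gather*}
b,\ \ln b\in L^\infty(0,T;L^1(\Omega)),\qquad b-b_\Gamma\in L^1(0,T;W^{1,1}_\Gamma),\\
(1+b)^\theta\in L^2(0,T;W^{1,2}(\Omega))\quad\text{for all }\theta\in(0,1).
\end{gather*}

\subsection{Assumptions on the data}
The basic assumptions are those of \cite{BM}. The initial data satisfy
\begin{equation}\label{A1}
\bv_0\in\Ld,\quad b_0>0,\quad b_0,\ln b_0\in L^1(\Omega),\quad 0<\omega_{\min}\le\omega_0\le\omega_{\max}.
\end{equation}
The boundary data have extensions to $Q$ that lie in $W^{1,1}(0,T;L^1(\Omega))$ and satisfy, for some $\beta_\Gamma>\frac{16}5$,
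\begin{equation}\label{A2}
\begin{aligned}
&b_\Gamma\in L^2(0,T;W^{1,2}(\Omega)),&&0<b_{\min}\le b_\Gamma\le b_{\max},\\
&\omega_\Gamma\in L^{\beta_\Gamma}(0,T;W^{1,\beta_\Gamma}(\Omega)),&&\omega_{\min}\le\omega_\Gamma\le\omega_{\max}.
\end{aligned}
\end{equation}
In the slip case, $\sigma$ and $\bg$ are Carath\'eodory functions, the latter defined for $\bv\ne\vec0$. We assume that $\sigma$ is bounded, that $0\le\sigma<|\bg|$ with $|\bg|\to\sigma$ as $\bv\to\vec0$, and that for some $\beta_g>1$
\begin{equation}\label{A3}
\bg\cdot\bv\ge-C_g,\qquad |\bg|^{\beta_g}\le C\big(1+|\bg\cdot\bv|+|\bv|^{8/3}\big).
\end{equation}
One can take $\beta_g\ge\frac43$ whenever $|\bg|\le C(1+|\bv|^2)$. This includes Navier's slip, the usual stick-slip law and quadratic friction.

To remove the defect measure we add one condition:
\begin{equation}\label{A4}
b_0^{-\gamma}\in L^1(\Omega)\quad\text{for some }\gamma\in(0,1].
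\end{equation}
The exponent may be arbitrarily small. Thus the viscosity may still degenerate, for instance like any power of the distance to a point or to the wall.

\subsection{Main result}
In the no-slip case all terms containing $\bs$ are to be omitted.

\begin{Theorem}\label{TH}
Let the data satisfy \eqref{A1}--\eqref{A2} and, in the slip case, the above conditions on $\sigma$ and $\bg$. Then, in the slip case as well as in the no-slip case, there is a triple $(\bv,b,\omega)$ such that
\begin{gather}
\bv\in\mathcal C_{\rm weak}([0,T];\Ld)\cap L^2(0,T;\W^2_{\diver}),\qquad\bv(0)=\bv_0,\label{T1}\\
b\in\mathcal E,\qquad\sqrt b\,|\bD\bv|\in L^2(Q),\qquad\omega_{\min}e^{-T\omega_{\max}}\le\omega\le\omega_{\max},\label{T2}\\
b(\omega-\omega_\Gamma)\in L^q(0,T;W^{1,q}_\Gamma)\quad\text{for all }q\in[1,\tfrac{16}{11}),\label{T3}
\end{gather}
and in the slip case there is $\bs\in L^{\beta_g}(\Sigma)^3$ obeying \eqref{wall}, for which the following holds. For all $\bw\in\W^4_{\diver}$ and $z\in\Z$,
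\begin{gather}
\frac{d}{dt}(\bv,\bw)+(\mu\bD\bv-\bv\otimes\bv,\bD\bw)+(\bs,\bw)_{\partial\Omega}=0\quad\text{in }\mathcal D'(0,T),\label{Wv}\\
\int_Q-\omega\partial_tz+\Big(\frac{\nabla(b\omega)}\omega-\nabla b-\omega\bv\Big)\cdot\nabla z+\omega^2z=(\omega_0,z(0)),\label{Wo}
\end{gather}
and, if $z\ge0$,
\begin{equation}\label{Wb}
\int_Q-b\,\partial_tz+(\mu\nabla b-b\bv)\cdot\nabla z+b\omega z\ \ge\ (b_0,z(0))+\int_Q\mu|\bD\bv|^2z .
\end{equation}
In the slip case there is a pressure $p$ with which the solution has all the properties listed in \cite[Theorem~1.1]{BM}.

If in addition \eqref{A4} holds, then this solution has the following properties.
\begin{itemize}
\item[(i)] $\bv\in L^4(0,T;W^{\alpha,4}(\Omega)^3)$ for every $\alpha\in(0,\frac12)$.
\item[(ii)] In the no-slip case, and in the slip case with $\beta_g\ge\frac43$, the relation \eqref{Wb} is an \emph{equality} for all $z\in\Z$. Moreover, $\bv\in\mathcal C([0,T];\Ld)$ and, for every $t\in[0,T]$,
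\begin{equation}\label{EE}
\frac12\|\bv(t)\|_2^2+\int_0^t\!\!\int_\Omega\mu|\bD\bv|^2+\int_0^t(\bs,\bv)_{\partial\Omega}=\frac12\|\bv_0\|_2^2 .
\end{equation}
\item[(iii)] In the slip case with any $\beta_g>1$, the equation \eqref{tke} holds in $\mathcal D'(Q)$, and so does
\begin{equation}\label{LEE}
\partial_t\frac{|\bv|^2}2+\diver\Big(\Big(\frac{|\bv|^2}2+p\Big)\bv-\mu(\bD\bv)\bv\Big)+\mu|\bD\bv|^2=0 .
\end{equation}
\end{itemize}
\end{Theorem}

\subsection{History and motivation}
Two large data theories for \eqref{div}--\eqref{tke} were developed independently. Mielke and Naumann \cite{MN} treat the periodic problem with $b_0$ bounded away from zero. Their equation for $b$ contains a nonnegative defect measure, whose vanishing they connect with the energy equality. Bul\'{\i}\v{c}ek and M\'alek \cite{BM} allow $\ln b_0\in L^1(\Omega)$ and the wall laws \eqref{wall}. They obtain \eqref{tke} and \eqref{LEE} as inequalities and the sum of the two as an equation, as was done for the one-equation model in \cite{BLM}. This formulation needs an integrable pressure, which is why the no-slip condition is excluded there.

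Solutions of \eqref{tke} itself have been obtained in classes of strong solutions. Kosewski and Kubica construct them for short times \cite{KK1} and under a smallness condition \cite{KK2}. Cuvillier, Fanelli and Salguero \cite{CFS} prove local well-posedness when $b_0$ may vanish. Reduced models are studied by Mielke \cite{Mi} and by Fanelli and Granero-Belinch\'on \cite{FG}. For steady problems with unbounded eddy viscosity we refer to \cite{GLLMT,LL}; in particular, the use of Sobolev regularity of the viscosity for approximation in the weighted energy space appears, for a scalar model, in \cite{GLLMT}.

To our knowledge, Theorem~\ref{TH} is the first long-time and large data existence result for \eqref{div}--\eqref{tke} without a defect measure, even for smooth and strictly positive data.

\subsection{Highlights}
The approximate solutions and their compactness are taken from \cite{BM}. There are three new ingredients.

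The first is an $L^4$ bound for one half of a derivative of $\bv$, with the loss $|\ln\eps|^{5/12}$ at the scale $\eps$. Testing the inequality for the logarithm of a supersolution by a square goes back at least to Moser \cite{Mo}. Here the square is built from the vorticity, so that its time derivative does not contain the pressure.

The second is the treatment of the viscous term. We regularize the energy balance in the manner of \cite{CET,DR}, but we do not show that the error is small at each scale. Instead we show that each point of $Q$ contributes essentially to one scale only. The errors at $N$ consecutive dyadic scales then add up to $o(N)$, and this yields a sequence of good scales.

The third is the construction of symmetric, solenoidal smoothing operators which respect the boundary condition and admit pointwise bounds in terms of the symmetric gradient.

We do not know whether (i)--(iii) remain true without \eqref{A4}, or whether (ii) holds for $\beta_g<\frac43$. Uniqueness is not addressed.

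\section{Scheme of the proof of Theorem \ref{TH}}\label{scheme}
We first recall the approximation of \cite{BM}. We then isolate a class of triples for which the energy equality holds, and state the four lemmas on which this fact rests. Throughout, $\eps\in(0,\eps_0]$ with $\eps_0=\eps_0(\Omega)$ small, $\eps_j:=2^{-j}$ with $j$ large, and constants $C$ do not depend on $\eps$ or $j$.

\subsection{Auxiliary results, inequalities and notation}
Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$ it is of class $\mathcal C^{1,1}$, and there we put $\bnu:=\nabla d$. Further,
$$
\Omega_r:=\{d>r\},\qquad\Lambda_r:=\{0<d<r\}.
$$
For a function $\psi$ on $\mathbb R^3$ let $\psi_\eps:=\eps^{-3}\psi(\cdot/\eps)$. We fix a nonnegative $\rho\in\mathcal D(B_1)$ with integral one, of the form $\rho(x)=\varrho(|x|^2)$ with $\varrho$ smooth, and put $J_\eps f:=\rho_\eps*f$. Convolutions and means act in space only. Functions on $\Omega$ are extended by zero unless stated otherwise.

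We write $[f]_r(x)$ for the mean of $f$ over $B(x,r)$, and $M_qf:=\sup_{r>0}[|f|^q]_r^{1/q}$. The operator $M_q$ is bounded on $L^{q_1}$ for $q_1>q\ge1$. Young's inequality for convolutions gives
\begin{equation}\label{young}
\big\|[|f|^q]_r^{1/q}\big\|_{q_2}\le Cr^{3/q_2-3/q_1}\|f\|_{q_1},\qquad q\le q_1\le q_2 .
\end{equation}
The Sobolev--Poincar\'e inequality, summed over the balls $B(x,2^{-i}r)$, shows that at every Lebesgue point $x$ of $\zeta\in W^{1,2}(\mathbb R^3)$
\begin{equation}\label{SP}
[\,|\zeta-\zeta(x)|^5\,]_r^{1/5}(x)\le Cr\,M_{15/8}(\nabla\zeta)(x)\qquad\text{for all }r>0 .
\end{equation}
We also use the elementary trace inequalities
\begin{equation}\label{trace}
\|f\|_{4;\partial\Omega}\le C\|f\|_4^{3/4}\|f\|_{1,4}^{1/4},\qquad
\|f\|_{4;\Lambda_\eps}\le C\eps^{1/4}\|f\|_{4;\partial\Omega}+C\eps\|\nabla f\|_4 .
\end{equation}

The Helmholtz projection $P$ onto $\Ld$ is bounded on $L^4(\Omega)^3$, see \cite{SS}. By \cite{AS}, a field $\bu\in L^4(\Omega)^3$ with $\bu\cdot\bn=0$ on $\partial\Omega$ whose divergence and curl are in $L^4$ belongs to $W^{1,4}_{\bn}$, and
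\begin{equation}\label{divcurl}
\|\bu\|_{1,4}\le C(\|\bu\|_4+\|\diver\bu\|_4+\|\curl\bu\|_4).
\end{equation}
If $\phi\in W^{1,2}(\Omega_{2\eps})$ is harmonic in $\Omega_{2\eps}\cap B(x,2r)$ with zero Neumann data on $\partial\Omega_{2\eps}\cap B(x,2r)$, and $r\le\operatorname{diam}\Omega$, then
\begin{equation}\label{lip}
\|\nabla\phi\|_{\infty;\Omega_{2\eps}\cap B(x,r)}\le Cr^{-3/2}\|\nabla\phi\|_{2;\Omega_{2\eps}\cap B(x,2r)} .
\end{equation}
This standard estimate follows from the $W^{2,q}$ theory \cite[Chapter~2]{Gr} by localization and scaling. The constant is independent of $\eps$ because the domains $\Omega_{2\eps}$ are uniformly of class $\mathcal C^{1,1}$.

Finally, for $f\ge0$ on $\Omega$ and $x\in\Omega$ we define
$$
\A_\eps f(x):=\int_{B(x,14\eps)\cup\Lambda_{14\eps}}\frac{f(y)}{(\eps+|x-y|)^3}\,dy .
$$
Let $r_i:=14\cdot2^i\eps$. The domain of integration occupies at most the fraction $C2^{-i}$ of $B(x,r_i)$. Hence H\"older's inequality gives, for every $q>1$,
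\begin{equation}\label{Abound}
\A_\eps f\le C\sum_{i\ge0}2^{-i(1-1/q)}[f^q]_{r_i}^{1/q}\le C(q)\,M_qf .
\end{equation}

\subsection{$k$-approximation}
Let $T_k(r):=\min\{r,k\}$ for $r\ge0$. Let $G$ be smooth and nonincreasing, with $G=1$ on $[0,1]$ and $G=0$ on $[2,\infty)$, and put
$$
\bg^k:=\frac{\min\{1,k|\bv|\}}{1+k^{-1}|\bg|}\,\bg .
$$
The next statement is contained in \cite[Lemmas~2.1, 2.2 and Section~3.3]{BM}.

\begin{Lem}[Bul\'{\i}\v{c}ek and M\'alek]\label{Lk}
Assume \eqref{A1}--\eqref{A3} and let $k\ge1/b_{\min}$ be an integer. There is a triple $(\bv^k,b^k,\omega^k)$, with $\mu^k:=b^k/\omega^k$, having the following properties.

{\rm(a)} The velocity lies in $L^2(0,T;W^{1,2}_{\bn,\diver})$, its time derivative lies in the dual space, $\bv^k(0)=\bv_0$, and for all $\bw\in W^{1,2}_{\bn,\diver}$
\begin{equation}\label{kv}
\langle\partial_t\bv^k,\bw\rangle+\big(T_k(\mu^k)\bD\bv^k-G(|\bv^k|^2/k)\bv^k\otimes\bv^k,\bD\bw\big)+(\bg^k,\bw)_{\partial\Omega}=0,
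\end{equation}
where $\bg^k$ is evaluated at the triple. The functions $b^k$, $\omega^k$ attain the data on $\Gamma$. For all $z\in\Z$ the triple satisfies \eqref{Wo}, and it satisfies \eqref{Wb} as an equality with the initial value $b_0+\frac1k$ and the source $T_k(\mu^k)|\bD\bv^k|^2$.

{\rm(b)} The function $\omega^k$ obeys the bounds in \eqref{T2}, and for all $\delta\in(0,1]$
\begin{equation}\label{kest}
\begin{split}
&\sup_t\big(\|\bv^k\|_2+\|b^k\|_1+\|\ln b^k\|_1\big)\\
&\qquad+\int_Q(1+T_k(\mu^k))|\bD\bv^k|^2+\frac{|\nabla b^k|^2}{(b^k)^\delta}+b^k|\nabla\omega^k|^2\le C(\delta).
\end{split}
\end{equation}

{\rm(c)} The triple is the a.e.\ limit of a sequence $(\bv^n,b^n,\omega^n)$ such that $\bv^n\rightharpoonup\bv^k$ in $L^2(0,T;W^{1,2}_{\bn,\diver})$, $b^n\rightharpoonup b^k$ in $L^{6/5}(0,T;W^{1,6/5}(\Omega))$, $b^n\ge k^{-1}e^{-T\omega_{\max}}$, and $\omega^n$ obeys the bounds in \eqref{T2}. Moreover, $b^n-b_\Gamma^n\in L^2(0,T;W^{1,2}_\Gamma)$ for a smooth $b^n_\Gamma$ with values in $[b_{\min},b_{\max}]$, $\partial_tb^n$ lies in the dual space, $\frac1k\le b^n(0)\to b_0+\frac1k$ in $L^1(\Omega)$, and
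\begin{equation}\label{nb}
\langle\partial_tb^n,z\rangle+(T_n(\mu^n)\nabla b^n-b^n\bv^n,\nabla z)=(f^n-b^n\omega^n,z)\quad\text{for all }z\in W^{1,2}_\Gamma .
\end{equation}
Here
$$
\mu^n:=\frac{b^n}{\omega^n}+\frac1n,\qquad f^n:=\frac{T_k(\mu^n)|\bD\bv^n|^2}{1+n^{-1}|\bD\bv^n|^2},\qquad\|f^n\|_{1;Q}\le C .
$$
The constants are independent of $k$ and $n$, and depend on $\bg$ only through $C_g$.
\end{Lem}

\subsection{Admissible triples and the energy equality}

\begin{Def}
A triple $(\bv,b,\omega)$ is \emph{admissible} if it satisfies \eqref{T1}, \eqref{T2} and \eqref{Wv} (in the slip case with some $\bs\in L^1(\Sigma)^3$), if \eqref{log} holds in $\mathcal D'(Q)$, and if for some $\gamma\in(0,1]$
\begin{equation}\label{adm}
b^{-\gamma}\in L^\infty(0,T;L^1(\Omega)),\qquad\sup_{\lambda\ge1}\int_{\{\lambda<b<2\lambda\}}|\nabla b|^2\,dx\,dt<\infty .
\end{equation}
\end{Def}

For an admissible triple we put $h:=\sqrt b\,|\bD\bv|\in L^2(Q)$. The inequality $\|f\|_{8/3}^{8/3}\le C\|f\|_1^{2/3}\|f\|_{1,2}^2$ applied to $f=(1+b)^{15/16}$, H\"older's inequality, and interpolation in \eqref{T1} give
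\begin{equation}\label{basic}
b\in L^{5/2}(Q),\qquad b|\bD\bv|\in L^{4/3}(Q),\qquad\bv\in L^4(0,T;L^3(\Omega)^3).
\end{equation}

\begin{Lem}\label{Lenergy}
Let $(\bv,b,\omega)$ be admissible.

{\rm(a)} In the no-slip case, and in the slip case if $\bs\in L^{4/3}(\Sigma)^3$, the identity \eqref{EE} holds for all $t\in[0,T]$, and $\bv\in\mathcal C([0,T];\Ld)$.

{\rm(b)} If \eqref{mom} holds in $\mathcal D'(Q)$ with some $p\in L^{4/3}(Q)+L^1(0,T;L^2_{\rm loc}(\Omega))$, then \eqref{LEE} holds in $\mathcal D'(Q)$.
\end{Lem}

\subsection{Smoothing operators and the viscous term}
The first of the next two lemmas provides the test functions for the proof of Lemma~\ref{Lenergy}. The second one allows us to pass to the limit in the viscous term.

\begin{Lem}\label{Lsmooth}
There are bounded linear operators $S_\eps:\Ld\to\W^4_{\diver}$ and $R_\eps:\Ld\to W^{1,\infty}(\Omega)^3$ with the following properties, all limits being taken as $\eps\to0$.

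{\rm(a)} $S_\eps$ is symmetric on $\Ld$, and $S_\eps\bw\to\bw$ in $L^2$ for all $\bw\in\Ld$.

{\rm(b)} If $\bw\in\W^2_{\diver}$, then $\|S_\eps\bw-R_\eps\bw\|_{1,4}$ is at most $C\|\bw\|_4$ and tends to zero.

{\rm(c)} If $\bw\in\W^2_{\diver}$, then $\bD R_\eps\bw\to\bD\bw$ a.e.\ in $\Omega$, and for every $\bu\in\W^1$
\begin{equation}\label{point}
|\bD R_\eps\bw|\le C\A_\eps\big(|\bD\bu|+\eps^{-1}|\bw-\bu|+|\bw|\big)\quad\text{a.e.\ in }\Omega .
\end{equation}

{\rm(d)} If $\bw\in\W^2_{\diver}$, then $R_\eps\bw\to\bw$ a.e.\ on $\partial\Omega$, and $\|R_\eps\bw\|_{4;\partial\Omega}\le C\eps^{-1/4}\|\bw\|_{4;\Lambda_\eps}$.
\end{Lem}

It is important that the field $\bu$ in \eqref{point} need not be solenoidal.

\begin{Lem}\label{Lflux}
Let $(\bv,b,\omega)$ be admissible. Let $\bF_j$ be measurable tensor fields with $\bF_j\to\bF$ a.e.\ in $Q$, where $|\bF|\le C|\bD\bv|$. Assume that for a.a.\ $t$ and every $\bu\in\W^1$
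\begin{equation}\label{control}
|\bF_j(t)|\le C\A_{\eps_j}\big(|\bD\bu|+\eps_j^{-1}|\bv(t)-\bu|+|\bv(t)|\big)\quad\text{a.e.\ in }\Omega .
\end{equation}
Then
\begin{equation}\label{cesaro}
\lim_{N\to\infty}\frac1N\sum_{j=N+1}^{2N}\int_Qb\,|\bD\bv|\,|\bF_j-\bF|=0 .
\end{equation}
In particular, the integrals tend to zero along a subsequence.
\end{Lem}

\subsection{Fractional regularity of the velocity}
Lemma~\ref{Lflux} rests on the following approximation property. We abbreviate $\ell(\eps):=|\ln\eps|^{5/12}$.

\begin{Lem}\label{Lapprox}
Let $(\bv,b,\omega)$ be admissible. Then there are $\bu_j\in L^4(0,T;\W^4)$ such that
\begin{equation}\label{Vj}
V_j:=|\nabla\bu_j|+\eps_j^{-1}|\bv-\bu_j|\quad\text{satisfies}\quad\|V_j\|_{4;Q}\le C\eps_j^{-1/2}\ell(\eps_j).
\end{equation}
Moreover, $\bv\in L^4(0,T;W^{\alpha,4}(\Omega)^3)$ for all $\alpha<\frac12$, $\bv\in L^4(\Sigma)^3$, and
\begin{equation}\label{strip}
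\|\bv\|_{4;(0,T)\times\Lambda_{\eps_j}}\le C\eps_j^{1/4}.
\end{equation}
\end{Lem}

This is in turn deduced from an interior estimate at a single scale, the only place where \eqref{log} is used.

\begin{Lem}\label{Lkey}
Let $(\bv,b,\omega)$ be admissible and let $\psi\in\mathcal D(B_1)$ have zero mean. Then
$$
\|\psi_\eps*\curl\bv\|_{4;(0,T)\times\Omega_{4\eps}}\le C(\psi)\,\eps^{-1/2}\ell(\eps).
$$
\end{Lem}

\section{Proof of the auxiliary results}\label{aux}
We prove Lemmas~\ref{Lenergy}--\ref{Lkey} in reverse order.

\subsection{Proof of Lemma \ref{Lkey}}
Put $N:=|\ln\eps|\ge1$. Choose $\chi\in\mathcal D(\Omega_{3\eps})$ with $0\le\chi\le1$, $\chi=1$ on $\Omega_{4\eps}$ and $|\nabla\chi|\le C/\eps$, and define
$$
\bw:=\eps\chi\,\psi_\eps*\curl\bv,\qquad
Z:=\int_Q|\bw|^2\,[|\bD\bv|^2]_\eps,\qquad
I:=\frac1\eps\int_Q|\bw|\,[b|\bD\bv|]_\eps .
$$

\subsubsection{Properties of $\bw$}
Moving the curl to the kernel gives $|\bw|\le C[|\bv|]_\eps$. Hence $\sup_t\|\bw\|_2\le C$. Also, $\bw$ is bounded for fixed $\eps$, so $Z$ and $I$ are finite.

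Since $\psi$ has zero mean, $\psi=\sum_i\partial_i\Psi^i$ with $\Psi^i\in\mathcal D(B_1)$. Therefore
$$
\psi_\eps*(\partial_lv_m-\partial_mv_l)=2\eps\sum_i\Psi^i_\eps*\big(\partial_l(\bD\bv)_{im}-\partial_m(\bD\bv)_{il}\big).
$$
Moving the derivatives to the kernels, we obtain
\begin{equation}\label{w1}
\eps^{-1}|\bw|+|\nabla\bw|\le C[|\bD\bv|]_\eps,\qquad\text{and so}\qquad\|\bw\|_{4;Q}^4\le C\eps^2Z .
\end{equation}
Thus it suffices to prove that $Z\le CN^{5/3}$.

For $x\in\Omega_{3\eps}$, each component of $\psi_\eps*\curl\bv(x)$ is the scalar product of $\bv$ with a smooth solenoidal field supported in $B(x,\eps)$. Using these fields in \eqref{Wv}, and writing the convective term as $(\bv\cdot\nabla)\bv$, we get
\begin{equation}\label{w2}
|\partial_t\bw|\le C\eps^{-1}[b|\bD\bv|]_\eps+C[|\bv||\nabla\bv|]_\eps .
\end{equation}
In the same way, $\bw\in W^{1,1}(0,T;\mathcal C^1(\overline\Omega)^3)$.

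\subsubsection{Two estimates for $b$}
The function $F:=b^\gamma+b^{-\gamma}$ lies in $L^\infty(0,T;L^1(\Omega))$, and
$$
\gamma|\ln b|\le\ln F=3N+\ln(\eps^3F)\le3N+(\eps^3F)^{1/2}.
$$
Consequently,
\begin{equation}\label{b1}
[|\ln b|^2]_{2\eps}^{1/2}\le CN\quad\text{a.e.\ in }(0,T)\times\Omega_{3\eps}.
\end{equation}
Next we claim that
\begin{equation}\label{b2}
H:=[|\nabla b|^{6/5}]_{2\eps}^{5/6}\quad\text{satisfies}\quad\|H\|_{2;Q}\le CN^{1/2}.
\end{equation}
Let $\lambda:=\eps^{-3}$. Summing \eqref{adm} over dyadic levels, and using $b\in\mathcal E$ on $\{b<1\}$, we find
$$
\int_{\{b\le\lambda\}}|\nabla b|^2\le CN,\qquad\int_{\{b>\lambda\}}b^{-2/3}|\nabla b|^2\le C\lambda^{-2/3}=C\eps^2 .
$$
As $b^{1/3}\in L^\infty(0,T;L^3(\Omega))$, the second bound shows that the norm of $1_{\{b>\lambda\}}\nabla b$ in $L^2(0,T;L^{6/5})$ is at most $C\eps$. We apply \eqref{young} with $q=\frac65$ and $q_2=2$, taking $q_1=2$ for $1_{\{b\le\lambda\}}\nabla b$ and $q_1=\frac65$ for the rest. This gives \eqref{b2}.

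\subsubsection{Testing the logarithmic inequality}
Fix an even nonnegative $\eta\in\mathcal D(B_2)$ with $\eta\ge1$ on $B_1$. Let $\vartheta\in\mathcal D(0,T)$ satisfy $0\le\vartheta\le1$ and $\int|\vartheta'|\le2$. We test \eqref{log} by $\vartheta\,\eta_\eps*|\bw|^2$. This function is nonnegative and compactly supported in $Q$, and its use is justified by mollification in time. We move the convolution to the other factors, use the bounds on $\omega$ and \eqref{b1}, and let $\vartheta$ increase to $1$. The result is
\begin{equation*}
\begin{split}
Z\le{}&CN\sup_t\|\bw\|_2^2+CN\int_Q|\bw||\partial_t\bw|\\
&+CN\int_Q[|\bv|^2]_{2\eps}^{1/2}|\bw||\nabla\bw|+C\int_QH|\bw||\nabla\bw| .
\end{split}
\end{equation*}
By \eqref{w1} and \eqref{b2}, the last term is at most $CN^{1/2}Z^{1/2}$. The first term of \eqref{w2} contributes $CNI$. The third term above and the contribution of the last term of \eqref{w2} are bounded by
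$$
CN\,\|\bw\|_{4;Q}\,\big\|[|\bv|^2]_{2\eps}^{1/2}\big\|_{4;Q}\,\|\nabla\bv\|_{2;Q}\le CN\,\eps^{1/2}Z^{1/4}\,\eps^{-1/4}\le CZ^{1/4}.
$$
Here we used \eqref{w1}, \eqref{basic} and \eqref{young} with $(q,q_1,q_2)=(2,3,4)$. Young's inequality now yields
\begin{equation}\label{ZI}
Z\le CN(1+I).
\end{equation}

\subsubsection{Closing the estimate}
Since $[b|\bD\bv|]_\eps^2\le[b]_\eps[h^2]_\eps$, the Cauchy--Schwarz inequality and \eqref{w1} give
$$
I^2\le\frac{\|h\|_{2;Q}^2}{\eps^2}\int_Q[b]_\eps|\bw|^2\le\frac C\eps\int_Q|\bw|\,[b]_\eps\,[|\bD\bv|]_\eps .
$$
For $x\in\Omega_{3\eps}$, the Sobolev--Poincar\'e inequality bounds the quadratic mean of $b-[b]_\eps(x)$ over $B(x,\eps)$ by $C\eps H(x)$. Hence
$$
[b]_\eps[|\bD\bv|]_\eps\le[b|\bD\bv|]_\eps+C\eps H\,[|\bD\bv|^2]_\eps^{1/2}.
$$
It follows that $I^2\le CI+CN^{1/2}Z^{1/2}$, and so $I\le C+CN^{1/4}Z^{1/4}$. Inserting this into \eqref{ZI}, we arrive at $Z\le CN+CN^{5/4}Z^{1/4}$. Thus $Z\le CN^{5/3}$.\qed

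\subsection{Proof of Lemma \ref{Lapprox}}
We regularize $\bv$ as a differential form after an inward shift, a device which can be found, for example, in \cite{ErG}. Fix $\ba\in\mathcal D(\mathbb R^3)^3$ with $\ba\cdot\bnu\ge5$ near $\partial\Omega$. For small $\eps$ the map $\Phi_\eps(x):=x+\eps\ba(x)$ is a diffeomorphism, $\mathcal C^1$-close to the identity, and $\Phi_\eps(\overline\Omega)\subset\Omega_{4\eps}$. For $\xi\in B_1$ we write $y:=\Phi_\eps(x)-\eps\xi$.

\subsubsection{Kernels with nonzero mean}
For $\psi\in\mathcal D(B_1)$ put
$$
\bc^\psi_\eps(t,x):=\int\psi(\xi)(\curl\bv)(t,y)\,d\xi=(\psi_\eps*\curl\bv)(t,\Phi_\eps(x)).
$$
We claim that for every such $\psi$
\begin{equation}\label{cpsi}
\|\bc^\psi_\eps\|_{4;Q}\le C(\psi)\,\eps^{-1/2}\ell(\eps).
\end{equation}
If $\psi$ has zero mean, this is Lemma~\ref{Lkey}. In general, integration by parts in $\xi$ gives
$$
\eps\,\partial_\eps\bc^\psi_\eps=\sum_ia_i\,\bc_\eps^{\partial_i\psi}-\bc_\eps^{\diver(\xi\psi)},
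$$
and all kernels on the right have zero mean. Since $\bc^\psi_{\eps_0}$ is bounded and $\int_\eps^{\eps_0}r^{-3/2}\ell(r)\,dr\le2\eps^{-1/2}\ell(\eps)$, the claim follows.

\subsubsection{Construction of the approximation}
With summation over repeated indices, define
$$
v_i^\eps(t,x):=\int\rho(\xi)\,v_m(t,y)\,\partial_{x_i}y_m\,d\xi,\qquad\bu^\eps:=P\bv^\eps .
$$
For $\eps>0$ the field $\bv^\eps$ is smooth in $(\eps,x)$, and $\bu^\eps\to\bv$ in $L^2(Q)$ as $\eps\to0$. If $\partial$ stands for $\partial_\eps$ or for a derivative in $x$, the chain rule gives
$$
\partial\big(v_m(y)\,\partial_{x_i}y_m\big)-\partial_{x_i}\big(v_m(y)\,\partial y_m\big)=(\partial_lv_m-\partial_mv_l)(y)\;\partial y_l\;\partial_{x_i}y_m .
$$
Note that $\partial_{x_i}y$ does not depend on $\xi$ and that $\partial_\eps y=\ba-\xi$. Hence $|\curl\bv^\eps|\le C|\bc^\rho_\eps|$, and $\partial_\eps\bv^\eps$ is the sum of a gradient and a field bounded by $C(|\bc_\eps^\rho|+\sum_l|\bc_\eps^{\xi_l\rho}|)$. The projection $P$ annihilates gradients and preserves the curl. So \eqref{cpsi} implies
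$$
\|\partial_\eps\bu^\eps\|_{4;Q}+\|\curl\bu^\eps\|_{4;Q}\le C\eps^{-1/2}\ell(\eps).
$$
The right-hand side is integrable at $\eps=0$. Thus $\bv\in L^4(Q)^3$ and, by \eqref{divcurl},
\begin{equation}\label{ue}
\eps^{-1}\|\bv-\bu^\eps\|_{4;Q}+\|\bu^\eps\|_{L^4(0,T;W^{1,4})}\le C\eps^{-1/2}\ell(\eps).
\end{equation}

By interpolation, the norm of $\bu^{\eps_{j+1}}-\bu^{\eps_j}$ in $L^4(0,T;W^{\alpha,4})$ is at most $C\eps_j^{1/2-\alpha}\ell(\eps_j)$. Therefore $\bu^{\eps_j}\to\bv$ in this space for all $\alpha<\frac12$. Taking $\alpha>\frac14$, we see that the traces converge in $L^4(\Sigma)$. Applying the first inequality of \eqref{trace} to the same differences and summing, we get $\|\bv-\bu^{\eps_j}\|_{4;\Sigma}\le C\eps_j^{1/4}\ell(\eps_j)$. The second inequality of \eqref{trace} then gives
\begin{equation}\label{ustrip}
\|\bu^{\eps_j}\|_{4;(0,T)\times\Lambda_{\eps_j}}\le C\eps_j^{1/4}\|\bv\|_{4;\Sigma}+C\eps_j^{1/2}\ell(\eps_j).
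\end{equation}
Together with \eqref{ue}, this proves \eqref{strip}.

In the slip case we take $\bu_j:=\bu^{\eps_j}$. In the no-slip case we take $\bu_j:=\min\{1,d/\eps_j\}\,\bu^{\eps_j}$; then \eqref{Vj} follows from \eqref{ue} and \eqref{ustrip}, because $\bv=\vec0$ on $\Sigma$.\qed

\subsection{Proof of Lemma \ref{Lflux}}
Put
$$
Y:=b^{-1/2}M_{3/2}h+M_{3/2}\bv+1_{\{b<2\}}M_{3/2}(\bD\bv).
$$
Since $h$ and $\bD\bv$ are in $L^2(Q)$, $\bv$ is in $L^4(Q)$ and \eqref{basic} holds, we have $b|\bD\bv|Y\in L^1(Q)$. For $N<j\le2N$ we shall find functions $X_j\ge0$, depending also on $N$, such that
\begin{equation}\label{goal}
|\bF_j|\le CY+CX_j,\qquad\sum_{j=N+1}^{2N}\int_Qb|\bD\bv|X_j\le CN^{11/12}.
\end{equation}
This implies \eqref{cesaro}. Indeed,
$$
|\bF_j-\bF|\le\min\{|\bF_j-\bF|,\,CY+|\bF|\}+CX_j ,
$$
and the integral of the minimum against $b|\bD\bv|$ tends to zero by dominated convergence.

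\subsubsection{Small and very large values of $b$}
On $\{b<2\}$ we use \eqref{control} with $\bu=\bv(t)$. By \eqref{Abound}, we may put $X_j:=0$ there.

The choice $\bu=\bu_j(t)$ gives
\begin{equation}\label{crude}
|\bF_j|\le CY+CM_{7/2}V_j\quad\text{a.e.\ in }Q .
\end{equation}
On $E:=\{b\ge2^{16N}\}$ we put $X_j:=M_{7/2}V_j$. As $b\in L^{5/2}(Q)$, we have $\int_Eb^2\le C2^{-8N}$. Hence, for $j\le2N$,
$$
\int_Eb|\bD\bv|X_j\le C\|h\|_{2;Q}\Big(\int_Eb^2\Big)^{1/4}\|V_j\|_{4;Q}\le C2^{-2N}2^NN^{5/12},
$$
and the sum of these $N$ terms is bounded.

\subsubsection{Intermediate values of $b$}
For $1\le m<16N$ let
$$
Q_m:=\{2^m\le b<2^{m+1}\},\qquad\zeta_m:=\min\{1,(2^{1-m}b-1)_+\}.
$$
Thus $\zeta_m=1$ on $Q_m$, and $\zeta_m=0$ where $b\le2^{m-1}$. By \eqref{adm} and \eqref{basic}, the norm of $\zeta_m$ in $L^2(0,T;W^{1,2}(\Omega))$ is at most $C2^{-m}$. We extend $\zeta_m(t)$ to $\mathbb R^3$ by a Sobolev extension operator followed by truncation to $[0,1]$. Then
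\begin{equation}\label{Km}
K_m:=M_{15/8}(\nabla\zeta_m)\quad\text{satisfies}\quad\|K_m\|_{2;Q}\le C2^{-m}.
\end{equation}

We now use \eqref{control} with $\bu:=\zeta_m\bv+(1-\zeta_m)\bu_j$, which belongs to $\W^1$ for a.a.\ $t$. Since $\zeta_m|\bD\bv|\le2^{(1-m)/2}h$, the product rule gives
$$
|\bD\bu|+\eps_j^{-1}|\bv-\bu|\le2^{(1-m)/2}h+\eps_j|\nabla\zeta_m|V_j+(1-\zeta_m)V_j .
$$
We apply $\A_{\eps_j}$ to the three terms and evaluate at a.a.\ points of $Q_m$. The first term gives at most $CY$. For the second we use \eqref{Abound} with $\frac1q=\frac8{15}+\frac27<1$ and obtain
$$
\A_{\eps_j}(\eps_j|\nabla\zeta_m|V_j)\le C\eps_jK_m\,M_{7/2}V_j .
$$
For the third, \eqref{SP} and $0\le\zeta_m\le1$ show that on $Q_m$
$$
[(1-\zeta_m)^{35/4}]_r^{4/35}\le[(1-\zeta_m)^5]_r^{4/35}\le C(rK_m)^{4/7}.
$$
Hence \eqref{Abound} with $\frac1q=\frac4{35}+\frac27=\frac25$ yields
$$
\A_{\eps_j}((1-\zeta_m)V_j)\le C\sum_{i\ge0}2^{-3i/5}(2^i\eps_jK_m)^{4/7}M_{7/2}V_j\le C(\eps_jK_m)^{4/7}M_{7/2}V_j ,
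$$
because $\frac47<\frac35$. We use these bounds where $\eps_jK_m\le1$, and \eqref{crude} elsewhere. So the first inequality of \eqref{goal} holds on $Q_m$ with
$$
X_j:=\min\{1,(\eps_jK_m)^{4/7}\}\,M_{7/2}V_j .
$$

\subsubsection{Summation over the scales}
Define
$$
U:=\max_{N<j\le2N}\eps_j^{1/2}M_{7/2}V_j,\qquad K:=\sum_{1\le m<16N}2^mK_m1_{Q_m}.
$$
By \eqref{Vj}, $\|U\|_{4;Q}^4\le CN\cdot N^{5/3}$. By \eqref{Km} and the disjointness of the sets $Q_m$, $\|K\|_{2;Q}^2\le CN$. Since $\frac47>\frac12$, summing two geometric series gives, on $Q_m$,
$$
\sum_{j=N+1}^{2N}X_j\le U\sum_{j\in\mathbb Z}2^{j/2}\min\{1,(2^{-j}K_m)^{4/7}\}\le CUK_m^{1/2}.
$$
As $b|\bD\bv|\le2^{(m+1)/2}h$ on $Q_m$, we conclude that
$$
\sum_{j=N+1}^{2N}\int_{\{2\le b<2^{16N}\}}b|\bD\bv|X_j\le C\|h\|_{2;Q}\|K\|_{2;Q}^{1/2}\|U\|_{4;Q}\le CN^{1/4}N^{2/3}.
$$
This proves \eqref{goal}.\qed

\subsection{Proof of Lemma \ref{Lsmooth}}
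We begin with two local inequalities. Let $x\in\overline{\Lambda_{3\eps}}$, and let $\be$ run through an orthonormal basis with $\be\cdot\bnu(x)=-1/\sqrt3$. Recall that $|\partial_{\be}(\be\cdot\bu)|\le|\bD\bu|$. For small $\eps$, the ball $B(x,\eps)$ shifted by $10\eps\be$ lies outside $\Omega$. Integration along $\be$ therefore gives
\begin{equation}\label{korn0}
\int_{B(x,\eps)}|\bu|\le C\eps\int_{B(x,11\eps)}|\bD\bu|\qquad\text{for }\bu\in W^{1,1}_0(\Omega)^3 .
\end{equation}
Further, $\be\cdot\bn\ge\frac12$ on $\partial\Omega\cap B(x,2\eps)$. We integrate $\partial_{\be}(\chi|\be\cdot\bu|)$ over $\Omega$, where $\chi$ is a cut-off function between $B(x,\eps)$ and $B(x,2\eps)$, and obtain
\begin{equation}\label{korn1}
\int_{\partial\Omega\cap B(x,\eps)}|\bu|\,dS\le C\int_{\Omega\cap B(x,2\eps)}\big(\eps^{-1}|\bu|+|\bD\bu|\big)\qquad\text{for }\bu\in W^{1,1}(\Omega)^3 .
\end{equation}

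\subsubsection{The no-slip case}
Let $\Pi$ be the orthogonal projection of $L^2(\Omega_{2\eps})^3$ onto gradients. Then $P_\eps\bef:=1_{\Omega_{2\eps}}(\bef-\Pi\bef)$ is an orthogonal projection in $L^2(\mathbb R^3)^3$ whose values are solenoidal in $\mathbb R^3$. We define
$$
S_\eps:=R_\eps:=J_\eps P_\eps J_\eps .
$$
This is a symmetric contraction in $L^2$ whose values are solenoidal fields in $\mathcal D(\Omega)^3$. On any fixed field of this kind it agrees with $J_\eps^2$ for small $\eps$. Hence (a) follows by density, and (b) and (d) are trivial.

For (c) we first show that, for $x$ outside the support of $\bef$,
\begin{equation}\label{kernel}
|\Pi\bef(x)|\le C\int\frac{|\bef(y)|}{|x-y|^3}\,dy .
\end{equation}
Here all balls are intersected with $\Omega_{2\eps}$. If $\bef=\vec0$ in $B(y,2r)$, then \eqref{lip} gives $|\Pi\bef|\le Cr^{-3/2}\|\bef\|_2$ in $B(y,r)$. By duality, if $\bef$ is supported in $B(y,r)$, then the $L^2$ norm of $\Pi\bef$ outside $B(y,2r)$ is at most $Cr^{-3/2}\|\bef\|_1$. For $|x-y|=4r$, a second application of \eqref{lip} gives $|\Pi\bef(x)|\le Cr^{-3}\|\bef\|_1$. Splitting a general $\bef$ into finitely many disjointly supported pieces of this kind proves \eqref{kernel}.

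Let $\bw\in\W^2_{\diver}$. The field $J_\eps\bw$ is solenoidal and compactly supported in $\{d>-\eps\}$. The reflection $y^*:=y-2(d(y)-2\eps)\bnu(y)$ is a uniformly bi-Lipschitz involution of $\{-\eps<d<5\eps\}$ that fixes $\partial\Omega_{2\eps}$. Extend any $\phi\in W^{1,2}(\Omega_{2\eps})$ to $\{d>-\eps\}$ by $\phi(y):=\phi(y^*)$. Then $\int J_\eps\bw\cdot\nabla\phi=0$, and a change of variables gives
$$
\int_{\Omega_{2\eps}}J_\eps\bw\cdot\nabla\phi=\int_{\Omega_{2\eps}}\bef\cdot\nabla\phi,\qquad|\bef(y)|\le C|J_\eps\bw(y^*)|\,1_{\{2\eps<d(y)<5\eps\}},
$$
with $\bef$ independent of $\phi$. Thus $\Pi J_\eps\bw=\Pi\bef$, and
\begin{equation}\label{split}
R_\eps\bw=J_\eps^2\bw-J_\eps\big(1_{\{d\le2\eps\}}J_\eps\bw+1_{\Omega_{2\eps}}\Pi\bef\big).
\end{equation}
Both $|\bef|$ and $1_{\{d\le2\eps\}}|J_\eps\bw|$ are bounded by $C[1_{\Lambda_{3\eps}}|\bw|]_{7\eps}$. To estimate the mean of $|\Pi\bef|$ over $B(x,\eps)$, we use the $L^2$ bound of $\Pi$ for $1_{B(x,2\eps)}\bef$ and \eqref{kernel} for the rest of $\bef$. Since $|\nabla J_\eps f|\le C\eps^{-1}[|f|]_\eps$, we deduce from \eqref{split} that
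\begin{equation}\label{layer}
|\bD R_\eps\bw-J_\eps^2\bD\bw|(x)\le\frac C\eps\int_{\Lambda_{3\eps}}\frac{|\bw(y)|}{(\eps+|x-y|)^3}\,dy .
\end{equation}

Now let $\bu\in\W^1$ and write $\bw=\bu+(\bw-\bu)$. We cover $\Lambda_{3\eps}$ by balls of radius $\eps$, centred in $\Lambda_{3\eps}$ and with bounded overlap, and apply \eqref{korn0} to $\bu$ on each of them. This bounds the right-hand side of \eqref{layer} by $C\A_\eps(|\bD\bu|+\eps^{-1}|\bw-\bu|)(x)$. The same quantity bounds $J_\eps^2\bD\bw=J_\eps^2\bD\bu+\bD J_\eps^2(\bw-\bu)$, and \eqref{point} follows. Finally, for fixed $x\in\Omega$, \eqref{korn0} bounds the right-hand side of \eqref{layer} by $C(x)\int_{\Lambda_{14\eps}}|\bD\bw|$, which tends to zero. So $\bD R_\eps\bw\to\bD\bw$ a.e.

\subsubsection{The slip case}
Here we imitate the method of images. For $x,y\in\overline\Omega$ let
$$
\kappa(x,y):=\eps^{-3}\varrho\big(\eps^{-2}\theta(x,y)\big),\qquad\theta(x,y):=|x-y|^2+4d(x)d(y).
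$$
Since $\theta\ge(d(x)+d(y))^2$, the kernel $\kappa$ vanishes unless $|x-y|$, $d(x)$ and $d(y)$ are all less than $\eps$. It equals $\rho_\eps(x-y)$ if $x$ or $y$ lies on $\partial\Omega$. Define
$$
R_\eps\bu(x):=\int_\Omega\Big(\rho_\eps(x-y)\bu(y)+\kappa(x,y)\big(\bu(y)-2(\bnu(y)\cdot\bu(y))\bnu(x)\big)\Big)\,dy
$$
and $S_\eps:=PR_\eps$. The operator $R_\eps$ is symmetric in $L^2(\Omega)^3$, agrees with $J_\eps$ in $\Omega_\eps$, and satisfies
\begin{equation}\label{Rtriv}
|R_\eps\bu|+\eps|\nabla R_\eps\bu|\le C[|\bu|]_\eps .
\end{equation}
So $R_\eps$ converges strongly to the identity in $L^2$ and in $L^4$. Together with \eqref{divcurl}, this gives the mapping properties, (a), and the convergence in (c).

The bound in (d) follows from \eqref{Rtriv} by Fubini's theorem. For a.a.\ $x\in\partial\Omega$, the mean of $|\bw-\bw(x)|$ over $\Omega\cap B(x,\eps)$ tends to zero \cite[Section~5.3]{EvG}, and $\int_\Omega\rho_\eps(x-y)\,dy\to\frac12$. As $\bw(x)\cdot\bnu(x)=0$, we get $R_\eps\bw(x)\to\bw(x)$. This proves (d).

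In $\Omega_\eps$ the bound \eqref{point} is clear, so let $x\in\Lambda_\eps$. Put $\bB:=\bI-2\bnu(x)\otimes\bnu(x)$. On the support of $\kappa$ we have $\bnu(y)=\bnu(x)+O(\eps)$ and $\bnu(x)\cdot(x-y)=d(x)-d(y)+O(\eps^2)$. Hence
$$
\bB\nabla_x\theta=2(x-y)-4d(x)\bnu(x)+O(\eps^2)=-\nabla_y\theta+O(\eps^2),
$$
and so $\nabla_x\kappa=-\bB\nabla_y\kappa+O(\eps^{-3})$. Consequently, for any integrable $\bu$,
\begin{equation}\label{gradR}
\nabla R_\eps\bu(x)=-\int_\Omega\bu\otimes\nabla_y\rho_\eps(x-y)\,dy-\bB\Big(\int_\Omega\bu\otimes\nabla_y\kappa\,dy\Big)\bB+O\big([|\bu|]_\eps(x)\big).
\end{equation}
For $\bu\in\W^1$ we integrate by parts. The symmetric part of the volume terms is
$$
\int_\Omega\rho_\eps(x-y)\bD\bu\,dy+\bB\Big(\int_\Omega\kappa\,\bD\bu\,dy\Big)\bB ,
$$
and the boundary term is $-\int_{\partial\Omega}\rho_\eps(x-y)(\bu\otimes\bn+\bB\bu\otimes\bB\bn)\,dS$. In the latter, $\bB\bn=-\bn+O(\eps)$, and $\bB\bu=\bu+O(\eps|\bu|)$ because $\bu\cdot\bn=0$. So its integrand is $O(\eps^{-2}|\bu|)$, and \eqref{korn1} yields
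$$
|\bD R_\eps\bu|\le C[\,|\bD\bu|+|\bu|\,]_{2\eps}.
$$
Adding \eqref{Rtriv} for $\bw-\bu$, we obtain \eqref{point}.

It remains to prove (b). Take the trace of the matrices in \eqref{gradR} with $\bu=\bw$. Both integrals drop out, since $\bw$ is orthogonal to gradients. Thus $|\diver R_\eps\bw|\le C1_{\Lambda_\eps}[|\bw|]_\eps$. The field
$$
\br(x):=2\Big(1-\frac{d(x)}\eps\Big)_+\bnu(x)\int_\Omega\rho_\eps(x-y)\,(\bnu(x)-\bnu(y))\cdot\bw(y)\,dy
$$
has the same normal trace as $R_\eps\bw$, and $|\br|+|\nabla\br|\le C1_{\Lambda_\eps}[|\bw|]_\eps$. The difference $S_\eps\bw-R_\eps\bw=(P-\mathrm{Id})(R_\eps\bw-\bw)$ is a gradient. Applying \eqref{divcurl} to $S_\eps\bw-R_\eps\bw+\br$, we therefore find
$$
\|S_\eps\bw-R_\eps\bw\|_{1,4}\le C\|R_\eps\bw-\bw\|_4+C\|\bw\|_{4;\Lambda_{2\eps}},
$$
which implies (b).\qed

\subsection{Proof of Lemma \ref{Lenergy}}
By Lemma~\ref{Lapprox} and \eqref{basic}, $\bv\otimes\bv$ lies in $L^2(Q)$ and $\mu\bD\bv$ lies in $L^{4/3}(Q)$.

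\subsubsection{The global identity}
By \eqref{Wv}, $\partial_t\bv\in L^{4/3}(0,T;(\W^4_{\diver})^*)$. Since $S_\eps$ is symmetric and maps $\Ld$ into $\W^4_{\diver}$, mollification in time shows that $\frac d{dt}(\bv,S_\eps\bv)=2\langle\partial_t\bv,S_\eps\bv\rangle$. The function $(\bv,S_\eps\bv)$ is continuous on $[0,T]$, as $\bv$ is weakly continuous and $S_\eps$ is compact in $\Ld$. Hence, for every $t$,
\begin{equation}\label{Ee}
\begin{split}
\tfrac12(\bv(t),S_\eps\bv(t))&+\int_0^t\Big((\mu\bD\bv-\bv\otimes\bv,\bD S_\eps\bv)+(\bs,S_\eps\bv)_{\partial\Omega}\Big)\\
&=\tfrac12(\bv_0,S_\eps\bv_0).
\end{split}
\end{equation}
We let $\eps=\eps_j\to0$ and use the four parts of Lemma~\ref{Lsmooth}. By (a), the terms outside the integral converge. By (b) and dominated convergence, $S_\eps\bv-R_\eps\bv\to\vec0$ in $L^4(0,T;W^{1,4})$, so we may replace $S_\eps$ by $R_\eps$ under the integral. By (d) and \eqref{strip}, $R_{\eps_j}\bv\rightharpoonup\bv$ in $L^4(\Sigma)$, which settles the boundary term.

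By (c), the fields $\bF_j:=\bD R_{\eps_j}\bv$ converge to $\bD\bv$ a.e.\ and satisfy \eqref{control}. Taking $\bu=\bv(t)$ there shows that they are dominated by $CM_{3/2}(|\bD\bv|+|\bv|)$, so they converge in $L^2(Q)$. Thus the convective term tends to $\int_0^t(\bv\otimes\bv,\bD\bv)=0$. Finally, Lemma~\ref{Lflux} gives a subsequence along which $\mu\bD\bv:\bF_j\to\mu|\bD\bv|^2$ in $L^1(Q)$. So \eqref{Ee} becomes \eqref{EE}. In particular $\|\bv(t)\|_2$ is continuous, and the weakly continuous function $\bv$ is strongly continuous.

\subsubsection{The local identity}
Let $z\in\mathcal D(Q)$ and $\bv_\eps:=J_\eps\bv$. For small $\eps$ we mollify \eqref{mom} and multiply by $z\bv_\eps$ to get
$$
\int_Q-\tfrac12|\bv_\eps|^2\partial_tz+J_\eps(\mu\bD\bv-\bv\otimes\bv):(z\bD\bv_\eps+\bv_\eps\otimes\nabla z)-(J_\eps p)\,\bv_\eps\cdot\nabla z=0 .
$$
We have $\bv_\eps\to\bv$ in $L^4(Q)$ and $z\bD\bv_\eps\to z\bD\bv$ in $L^2(Q)$. Moreover, $\bv_\eps(t)\to\bv(t)$ in $L^2(\Omega)$, boundedly in $t$. This suffices for all terms except
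$$
\int_Q\mu\bD\bv:J_\eps(z\bD\bv_\eps).
$$
The fields $\bF_j:=J_{\eps_j}(z\bD\bv_{\eps_j})$ converge a.e.\ to $z\bD\bv$, and they are bounded by $C[\,|\bD\bu|+\eps_j^{-1}|\bv-\bu|\,]_{2\eps_j}$ for every $\bu\in\W^1$. By Lemma~\ref{Lflux}, the remaining term tends to $\int_Q\mu|\bD\bv|^2z$ along a subsequence. Since
$$
\int_Q(\bv\otimes\bv):(z\bD\bv+\bv\otimes\nabla z)=\int_Q\tfrac12|\bv|^2\,\bv\cdot\nabla z,
$$
the limit is \eqref{LEE}.\qed

\section{Proof of the main theorem}\label{main}
Let $(\bv^k,b^k,\omega^k)$ be given by Lemma~\ref{Lk}. In the slip case we use the prescribed $\bg$. In the no-slip case we use, for the $k$-th triple, the function $\bg(\bv):=k\bv$. It satisfies \eqref{A3} with $\beta_g=2$ and $C_g=1$, so the bounds of Lemma~\ref{Lk} are again uniform in $k$. Testing \eqref{kv} by $\bv^k$ gives
\begin{equation}\label{Ek}
\frac12\|\bv^k(T)\|_2^2+\int_QT_k(\mu^k)|\bD\bv^k|^2+\int_\Sigma\bg^k\cdot\bv^k=\frac12\|\bv_0\|_2^2 .
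\end{equation}

\subsection{On taking the limit $k\to\infty$}
For the slip case it is proved in \cite[Section~4]{BM} that a subsequence converges to a solution with all the properties of \cite[Theorem~1.1]{BM}. The convergence is as follows: $\bg^k\rightharpoonup\bs$ in $L^{\beta_g}(\Sigma)$, and
\begin{equation}\label{conv}
\begin{aligned}
&(\bv^k,b^k,\omega^k)\to(\bv,b,\omega)&&\text{in }L^2(Q)\text{ and a.e.\ in }Q,\\
&\bv^k\to\bv&&\text{weakly in }L^2(0,T;W^{1,2})\text{ and a.e.\ on }\Sigma,\\
&\nabla b^k\rightharpoonup\nabla b&&\text{in }L^q(Q),\ q<2,\\
&\mu^k\nabla b^k\rightharpoonup\mu\nabla b&&\text{in }L^q(Q),\ q<\tfrac87,\\
&T_k(\mu^k)\bD\bv^k\rightharpoonup\mu\bD\bv&&\text{in }L^q(Q),\ q<\tfrac{16}{11},\\
&\mu^k\nabla\omega^k\rightharpoonup\omega^{-1}\nabla(b\omega)-\nabla b&&\text{in }L^q(Q),\ q<\tfrac{16}{11}.
\end{aligned}
\end{equation}

We check that \eqref{conv} holds in the no-slip case as well. By \eqref{kest}, Korn's inequality and interpolation, $\bv^k$ is bounded in $L^2(0,T;W^{1,2})\cap L^{10/3}(Q)$ and $b^k$ is bounded in $L^q(Q)$ for $q<\frac83$. H\"older's inequality then bounds the last four sequences of \eqref{conv} in the indicated spaces. It also bounds $b^k\omega^k$ and $b^k(\omega^k-\omega_\Gamma)$ in $L^q(0,T;W^{1,q})$ for $q<\frac{16}{11}$.

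For $\bw\in\W^4_{\diver}$ the boundary term in \eqref{kv} vanishes. So $\partial_t\bv^k$ is bounded in $L^{4/3}(0,T;(\W^4_{\diver})^*)$. As $\Ld$ embeds injectively into $(\W^4_{\diver})^*$, the Aubin--Lions lemma gives $\bv^k\to\bv$ in $L^2(Q)$. The inequality $\|f\|_{2;\partial\Omega}^2\le C\|f\|_2\|f\|_{1,2}$ gives convergence in $L^2(\Sigma)$. By \eqref{Ek} and the definition of $\bg^k$,
$$
\int_\Sigma\frac{|\bv^k|^2\min\{1,|\bv^k|\}}{1+|\bv^k|}\le\frac{\|\bv_0\|_2^2}{2k},
$$
and hence $\bv=\vec0$ on $\Sigma$.

The compactness argument of \cite[Section~4.3]{BM} for the two scalars does not involve the wall law, and we recall it. The equation for $b^k$ and the Aubin--Lions lemma give $b^k\to b$ strongly, and $b>0$ a.e.\ by the bound on $\ln b^k$. The space-time divergence of $(\omega^k,\omega^k\bv^k-\mu^k\nabla\omega^k)$ is bounded in $L^\infty(Q)$, and the space-time curl of the bounded field $(b^k\omega^k/(1+b^k),\vec0)$ is bounded in $L^1(Q)$. By the Div--Curl lemma, $b^k(\omega^k)^2/(1+b^k)\rightharpoonup b\omega^2/(1+b)$. Thus $\omega^k\to\omega$ strongly. The weak limits in \eqref{conv} are now identified, the last one by means of $\mu^k\nabla\omega^k=\nabla(b^k\omega^k)/\omega^k-\nabla b^k$.

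In both cases $\partial_t\bv^k$ is bounded in $L^q(0,T;(\W^4_{\diver})^*)$ for some $q>1$. Together with \eqref{kest} and \eqref{conv}, this gives
\begin{equation}\label{conv2}
\bv^k(t)\rightharpoonup\bv(t)\ \text{ in }L^2(\Omega)\text{ for all }t,\qquad\sqrt{T_k(\mu^k)}\,\bD\bv^k\rightharpoonup\sqrt\mu\,\bD\bv\ \text{ in }L^2(Q).
\end{equation}
The uniform bounds yield \eqref{T1}--\eqref{T3}. Passing to the limit in Lemma~\ref{Lk}(a), we obtain \eqref{Wv}, \eqref{Wo} and, by weak lower semicontinuity, \eqref{Wb}. This proves the first part of the theorem.

\subsection{Uniform estimates and admissibility of the limit}
From now on we assume \eqref{A4}. We work with the sequence of Lemma~\ref{Lk}(c), for which nonlinear test functions are allowed. Let $\Theta\in\mathcal C^1(0,\infty)$ be convex and vanish on $[b_{\min},b_{\max}]$, and let $\Theta'$ be bounded and Lipschitz away from the origin. Testing \eqref{nb} by $\Theta'(b^n)$, we obtain
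\begin{equation}\label{ren}
\begin{split}
\int_\Omega\Theta(b^n(t))&+\int_0^t\!\!\int_\Omega T_n(\mu^n)\Theta''(b^n)|\nabla b^n|^2\\
&=\int_\Omega\Theta(b^n(0))+\int_0^t\!\!\int_\Omega(f^n-b^n\omega^n)\Theta'(b^n).
\end{split}
\end{equation}

First, following Boccardo and Gallou\"et \cite{BG}, we take $\Theta'(r)=T_\lambda((r-\lambda)_+)$ with $\lambda\ge b_{\max}$. The right-hand side of \eqref{ren} is at most $C\lambda$. For large $n$ we have $T_n(\mu^n)\ge\lambda/\omega_{\max}$ on $\{b^n>\lambda\}$. Therefore
$$
\int_Q|\nabla T_\lambda((b^n-\lambda)_+)|^2\le C
$$
with $C$ independent of $\lambda$, $n$ and $k$. By lower semicontinuity the same bound holds for $b$. The levels $\lambda<b_{\max}$ are covered by $b\in\mathcal E$. This is the second condition in \eqref{adm}.

Next we take $\Theta'(r)=-(r^{-1-\gamma}-b_{\min}^{-1-\gamma})_+$. Then $\Theta(r)-r^{-\gamma}/\gamma$ is bounded and $0\le-r\Theta'(r)\le r^{-\gamma}$. As $f^n\ge0$, \eqref{ren} and Gronwall's lemma give
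$$
\sup_t\int_\Omega(b^n(t))^{-\gamma}\le C+C\int_\Omega(b^n(0))^{-\gamma}.
$$
As $n\to\infty$, the last integral tends to $\int_\Omega(b_0+\frac1k)^{-\gamma}\le\int_\Omega b_0^{-\gamma}$. By Fatou's lemma, $(b^k)^{-\gamma}$ is bounded in $L^\infty(0,T;L^1(\Omega))$, and the first condition in \eqref{adm} holds. In particular, $\ln b^n$ and $\ln b^k$ are bounded in every $L^q(Q)$ with $q<\infty$, so they converge strongly in $L^2(Q)$.

Finally, let $0\le z\in\mathcal D(Q)$. We test \eqref{nb} by $z/b^n$ and discard the term containing $|\nabla b^n|^2$, which has the favourable sign:
$$
\int_Q\frac{f^n}{b^n}z\le\int_Q-(\partial_tz+\bv^n\cdot\nabla z)\ln b^n+\frac{T_n(\mu^n)}{b^n}\nabla b^n\cdot\nabla z+\omega^nz .
$$
For fixed $k$, the quotient $T_n(\mu^n)/b^n$ is bounded and tends to $1/\omega^k$ a.e. On the left, $f^n/b^n$ is the product of $|\bD\bv^n|^2$ and a bounded nonnegative factor that tends to $T_k(\mu^k)/b^k$ in measure. By weak lower semicontinuity,
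$$
\int_Q\frac{T_k(\mu^k)}{b^k}|\bD\bv^k|^2z\le\int_Q-(\partial_tz+\bv^k\cdot\nabla z)\ln b^k+\frac{\nabla b^k}{\omega^k}\cdot\nabla z+\omega^kz .
$$
The factor $T_k(\mu^k)/b^k$ is bounded and tends to $1/\omega$ a.e. So \eqref{conv} allows us to repeat the argument as $k\to\infty$, and we obtain \eqref{log}. Hence $(\bv,b,\omega)$ is admissible, and assertion (i) follows from Lemma~\ref{Lapprox}.

\subsection{Vanishing of the defect measure}
Under the assumptions of (ii), Lemma~\ref{Lenergy}(a) gives \eqref{EE} and the continuity of $\bv$. We claim that
\begin{equation}\label{bdry}
\liminf_{k\to\infty}\int_\Sigma\bg^k\cdot\bv^k\ge\int_\Sigma\bs\cdot\bv .
\end{equation}
In the no-slip case the right-hand side is zero and $\bg^k\cdot\bv^k\ge0$. In the slip case, Egorov's theorem provides sets $E\subset\Sigma$, with complement of arbitrarily small measure, on which $\bv$ is bounded and $\bv^k\to\bv$ uniformly. Since $\bg^k\rightharpoonup\bs$ and $\bg^k\cdot\bv^k\ge-C_g$, the left-hand side of \eqref{bdry} is at least $\int_E\bs\cdot\bv-C_g|\Sigma\setminus E|$. The claim follows, because $\bs\in L^{4/3}(\Sigma)^3$ and $\bv\in L^4(\Sigma)^3$.

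We compare \eqref{Ek} with \eqref{EE} at $t=T$. By \eqref{conv2} and \eqref{bdry},
$$
\limsup_{k\to\infty}\int_QT_k(\mu^k)|\bD\bv^k|^2\le\int_Q\mu|\bD\bv|^2 .
$$
So the second convergence in \eqref{conv2} is strong, and $T_k(\mu^k)|\bD\bv^k|^2\to\mu|\bD\bv|^2$ in $L^1(Q)$. The equation for $b^k$ therefore passes to the limit as an equality for every $z\in\Z$. This proves (ii).

For (iii) we use the following facts from \cite[Theorem~1.1]{BM}. The equation \eqref{mom} holds in $\mathcal D'(Q)$ with a pressure $p\in L^{4/3}(Q)+L^{\beta_g}(0,T;L^\infty_{\rm loc}(\Omega))$, and the total energy $e:=\frac12|\bv|^2+b$ satisfies
$$
\partial_te+\diver\big((e+p)\bv-\mu\nabla b-\mu(\bD\bv)\bv\big)=-b\omega\quad\text{in }\mathcal D'(Q).
$$
Lemma~\ref{Lenergy}(b) gives \eqref{LEE}. Subtracting it from the last identity, we obtain \eqref{tke} in $\mathcal D'(Q)$. This finishes the proof of Theorem~\ref{TH}.\qed

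\end{document}
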